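\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[left=3.3cm,right=3.3cm,bottom=4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hd}{\mathcal{H}_\Lambda^I}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CV}{\mathcal{C}_V}
\newcommand{\J}{\mathcal{J}}

\begin{document}
\title{A short proof of the entanglement bounds for droplet states in the XXZ spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of Beaud and Warzel on the XXZ chain
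in its Ising phase. The first bounds every R\'enyi entropy of a droplet state with at most
$n$ down spins by a logarithm of $\min\{n,|B|,|B^c|\}$, whatever the non-negative field. The
second turns this into an area law on average when the field is random. We obtain both from
one inequality, which compares the entropy with a weighted count of intervals. The only
spectral input is an Agmon estimate, proved for a whole spectral subspace by testing it on
one extremal vector. No resolvents or contour integrals are used. The argument covers the
full Ising phase and arbitrary subsets $B$, and it gives the optimal prefactor of
$\ln|B|$ for intervals.
\end{abstract}

\section{Introduction}

Let $\psi$ be a normalized state of a spin system on a finite set $\Lambda$, and let
$\varrho_B$ be the reduced state obtained by tracing $|\psi\rangle\langle\psi|$ over
$B^c=\Lambda\setminus B$. The entanglement between $B$ and $B^c$ is quantified by the
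R\'enyi entropies
\begin{equation*}
  S_\alpha(\psi,B):=\frac{1}{1-\alpha}\ln\tr\bigl[(\varrho_B)^\alpha\bigr],
  \qquad \alpha\in(0,\infty),
\end{equation*}
where $S_1$ is understood as the von Neumann entropy. They are non-negative, non-increasing
in $\alpha$, and unchanged when $B$ and $B^c$ are exchanged.

For a typical state the entropy is proportional to the volume of the smaller
subsystem~\cite{Page}. For the ground state of a gapped chain it stays
bounded~\cite{Hastings}, which is the one-dimensional area law; see~\cite{ECP} for a
survey. General bounds for excited states in terms of their mean energy are found
in~\cite{GA}. The XXZ chain is an interacting model in which a logarithmic bound is known for
every $\alpha>0$ and every state in a low-energy spectral subspace. This is due to Beaud and
Warzel~\cite{BW18}, and our purpose is to give a simpler proof.

\subsection{The XXZ chain and its droplet states}

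Let $\Lambda=[-L,L]\cap\mathbb{Z}$ with $L\geqslant1$, and let $S_x^1,S_x^2,S_x^3$ be the
spin-$\frac12$ matrices at the site $x$. The projection onto a down spin at $x$ is
$N_x=\frac12-S_x^3$. On $\mathcal{H}_\Lambda=\bigotimes_{x\in\Lambda}\mathbb{C}^2$ we consider
\begin{align}
  H_\Lambda={}&\sum_{x=-L}^{L-1}\Bigl[\tfrac14-S_x^3S_{x+1}^3
     -\Delta^{-1}\bigl(S_x^1S_{x+1}^1+S_x^2S_{x+1}^2\bigr)\Bigr]\notag\\
  &+\beta\,(N_{-L}+N_L)+\sum_{x\in\Lambda}b_xN_x ,\label{eq:H}
\end{align}
with $\Delta^{-1}\in[0,1)$, $\beta=\frac12(1-\Delta^{-1})$ and arbitrary fields
$b_x\geqslant0$. Each cluster of adjacent down spins costs an energy of at least
$1-\Delta^{-1}$, so that states below twice this value essentially contain at most one
cluster, the droplet~\cite{NS}. We fix
\begin{equation*}
  I=[0,E_1],\qquad 0\leqslant E_1<2(1-\Delta^{-1}),
\end{equation*}
and denote by $\hd$ the spectral subspace of $H_\Lambda$ for $I$. Its normalized elements are
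the \emph{droplet states}.

The bounds of~\cite{BW18} hold for intervals $B$ and $E_1<2(1-3\Delta^{-1})$. Abdul-Rahman,
Fischbacher and Stolz~\cite{AFS} extended the deterministic bound to the whole Ising phase and
to higher energies. Higher spins are treated in~\cite{FO} and strips in~\cite{FF}. These proofs
follow a common route. A Combes--Thomas estimate for a resolvent, as in~\cite{BW17,EKS}, is
converted by a contour integral into decay of the spectral projection. That decay is then
summed over configurations according to their distance from the nearest droplet. For random
fields, a further estimate on the averaged spectral projection is added.

\subsection{Main result}

Throughout, $\emptyset\neq B\subsetneq\Lambda$, since the entropy vanishes otherwise, and
$\partial B$ is the set of bonds joining $B$ to $B^c$. The constants $C_\alpha$ depend only on
$\alpha$, $\Delta$ and $E_1$.

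\begin{theorem}\label{thm:det}
For every $\alpha>0$ there is $C_\alpha<\infty$ such that, for all $\Lambda$ and $B$, all
non-negative fields and all droplet states $\psi$ with at most $n$ down spins,
\begin{equation}\label{eq:det}
  S_\alpha(\psi,B)\leqslant C_\alpha+\ln|\partial B|+2\ln\bigl(1+\min\{n,|B|,|B^c|\}\bigr).
\end{equation}
If $B$ is an interval, then also
\begin{equation}\label{eq:sharp}
  S_\alpha(\psi,B)\leqslant C_\alpha+\ln\bigl(1+\min\{n,|B|\}\bigr).
\end{equation}
\end{theorem}

In a random field the logarithm disappears on average.

\begin{theorem}\label{thm:ran}
Let the $b_x\geqslant0$ be iid and not almost surely zero, so that
$\theta:=\E[e^{-b_0}]<1$. For every $\alpha>0$ there is $C_\alpha<\infty$ such that, for all
$\Lambda$ and $B$,
\begin{equation}\label{eq:ran}
  \E\Bigl[\,\sup_{\psi\in\hd,\ \|\psi\|=1}e^{S_\alpha(\psi,B)}\Bigr]
  \leqslant\frac{C_\alpha\,|\partial B|}{(1-\theta)^2}.
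\end{equation}
\end{theorem}

\noindent Some remarks are in order.
\begin{enumerate}
\item These statements contain both main theorems of~\cite{BW18}. For an interval we have
$|\partial B|\leqslant2$, so the right side of \eqref{eq:det} is at most
$2\ln(a+a\min\{n,|B|,|B^c|\})$ with $a=(2e^{C_\alpha})^{1/2}$. Since $S_\alpha\geqslant0$, the
bound \eqref{eq:ran} implies the one for $e^{(1-\epsilon)S_\alpha}$ considered there.

\item The prefactor one in \eqref{eq:sharp} is optimal. Take $\Delta^{-1}=0$, $E_1=\frac32$,
$B=\{1,\dots,L\}$ and $0\leqslant b_x\leqslant1/(4L)$. The equal superposition of the $L$
product states with down spins on $\{1-q,\dots,q\}$, $1\leqslant q\leqslant L$, is a droplet
state with $S_\alpha=\ln L$. The same example shows that the constant in \eqref{eq:ran} has
to depend on the law of $b_0$. In~\cite{BW18} this dependence is implicit.

\item The proof makes two changes to the route described above. First, the vector in $\hd$
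that maximizes a weighted norm satisfies the same energy inequality as an eigenvector. Agmon's
argument therefore applies to it directly (Lemma~\ref{lem:agmon}), and this replaces the
Combes--Thomas estimate and the contour integral. Second, we take as weight a minimum of
one-body potentials adapted to $B$. The sum over configurations then becomes a product over
sites, and what remains is a count of intervals that serves for both theorems.

\item Conjugation with an exponential weight is the method of Agmon~\cite{Agmon};
see~\cite{KP} for graphs. Splitting off a part of $\varrho_B$ of small rank and estimating the
rest by its diagonal is taken from~\cite{BW18}. The signed distance to the edge of a droplet,
and the restriction to droplets of potential energy less than one, both appear in the work of
Fischbacher and Fisher~\cite{FF}. We know of no source for the extremal-vector step, but it is
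elementary and may have been noticed before.
\end{enumerate}

\section{The model and its properties}

\subsection{Particle representation}

We label the product basis by the set $\x\subset\Lambda$ of down spins, regarded as hard-core
particles, and write $\psi(\x)$ for the coefficients of $\psi$. Two configurations are
neighbors, $\x\sim\y$, if one arises from the other by moving one particle to an adjacent
empty site. Let $\deg(\x)$ be the number of neighbors of $\x$, which is also the number of
bonds with antiparallel spins. Let $k(\x)$ be the number of clusters (maximal intervals) of
$\x$, and put $V(\x)=\sum_{x\in\x}b_x$. Then \eqref{eq:H} reads
\begin{equation}\label{eq:hop}
  (H_\Lambda\psi)(\x)=\Bigl[\tfrac12\deg(\x)+\beta\,|\x\cap\{-L,L\}|+V(\x)\Bigr]\psi(\x)
  -\frac{\Delta^{-1}}{2}\sum_{\y\sim\x}\psi(\y).
\end{equation}
Every cluster has two ends, and hence
\begin{equation}\label{eq:ends}
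  \deg(\x)+|\x\cap\{-L,L\}|=2k(\x).
\end{equation}

\subsection{Energy threshold and Agmon estimate}

Fix $\mu>0$ so small that $\kappa:=1-e^{\mu}\Delta^{-1}$ satisfies $2\kappa>E_1$, and set
\begin{equation*}
  M:=\frac{2\kappa}{2\kappa-E_1}\geqslant1,\qquad
  \CV:=\{\x\subset\Lambda \mid k(\x)\leqslant1,\ V(\x)<1\}.
\end{equation*}
The set $\CV$ plays the role of the classically allowed region.

\begin{lemma}\label{lem:agmon}
Let $F$ be a real function on configurations that vanishes on $\CV$ and satisfies
$|F(\x)-F(\y)|\leqslant1$ whenever $\x\sim\y$. Then every droplet state $\psi$ obeys
\begin{equation}\label{eq:agmon}
  \sum_{\x\subset\Lambda}e^{2\mu F(\x)}|\psi(\x)|^2\leqslant M .
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\hd$. The maximum $\lambda$ of the left side of
\eqref{eq:agmon} over all droplet states is the largest eigenvalue of $Pe^{2\mu F}P$. Let
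$\psi\in\hd$ be a corresponding normalized eigenvector and $\phi:=e^{\mu F}\psi$, so that
$\|\phi\|^2=\lambda$. Because $H_\Lambda\psi$ again lies in $\hd$,
\begin{equation}\label{eq:upper}
  \langle\phi,e^{\mu F}H_\Lambda e^{-\mu F}\phi\rangle
  =\langle Pe^{2\mu F}\psi,H_\Lambda\psi\rangle
  =\lambda\,\langle\psi,H_\Lambda\psi\rangle\leqslant\lambda E_1 .
\end{equation}

We now bound the same quantity from below. Conjugation by $e^{\mu F}$ preserves the diagonal
of \eqref{eq:hop} and multiplies each off-diagonal entry by at most $e^\mu$. Moreover,
$\sum_\x\sum_{\y\sim\x}|\phi(\x)\phi(\y)|\leqslant\sum_\x\deg(\x)|\phi(\x)|^2$. Using
$\beta\geqslant\kappa/2$ and \eqref{eq:ends}, we find
\begin{equation*}
  \langle\phi,e^{\mu F}H_\Lambda e^{-\mu F}\phi\rangle
  \geqslant\sum_\x\bigl[\kappa\,k(\x)+V(\x)\bigr]|\phi(\x)|^2
  \geqslant2\kappa\sum_{\x\notin\CV}|\phi(\x)|^2\geqslant2\kappa(\lambda-1).
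\end{equation*}
For the second inequality, note that $\x\notin\CV$ has either $k(\x)\geqslant2$, or $k(\x)=1$
and $V(\x)\geqslant1\geqslant\kappa$. The third holds because $\phi=\psi$ on $\CV$. Comparison
with \eqref{eq:upper} gives $\lambda\leqslant M$.
\end{proof}

\section{Entanglement bounds on droplet states}

\subsection{Reduction to a count of intervals}

Write $B=\{y_1<\dots<y_\ell\}$. We introduce a coordinate that gives each site of $B$ unit
length and shrinks each component of $B^c$ to a point:
\begin{equation*}
  \pi(y_q):=q-\tfrac12,\qquad \pi(x):=|\{y\in B\mid y<x\}|\quad\text{for }x\in B^c .
\end{equation*}
It satisfies $0\leqslant\pi(x+1)-\pi(x)\leqslant1$. The set
$\Gamma:=\pi(B^c)\subset\{0,\dots,\ell\}$ has at most $|\partial B|$ points. If $B$ is an
interval, then $\Gamma\subset\{0,\ell\}$.

From now on, $J$ denotes an interval $[i,j]$ with integer endpoints
$0\leqslant i\leqslant j\leqslant\ell$, and $|J|=j-i$ its length. We put
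\begin{equation*}
  B_J:=\{y_q\mid i<q\leqslant j\},\qquad r_J:=\dist(J,\Gamma),\qquad
  f_J(x):=\max\{i-\pi(x),\,\pi(x)-j\}.
\end{equation*}
Thus $B_J$ consists of $|J|$ sites, and $f_J(x)$ is the distance from $\pi(x)$ to $\{i,j\}$,
with a minus sign inside $J$. In terms of the positive and negative parts
$f_J^\pm\geqslant0$, define for $\x\subset\Lambda$ and $\y\subset B$
\begin{equation*}
  D_J(\x):=\sum_{x\in\x}f_J^+(x)+\sum_{x\in\Lambda\setminus\x}f_J^-(x),\qquad
  d_J(\y):=\sum_{x\in\y\triangle B_J}|f_J(x)| .
\end{equation*}
The weight $D_J$ charges for particles outside $J$ and for holes inside $J$. The sites of $B$
contribute exactly $d_J(\x\cap B)$ to it.

\begin{lemma}\label{lem:weights}
The weights have the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\x\sim\x'$, then $|D_J(\x)-D_J(\x')|\leqslant1$.
\item If $k(\w)\leqslant1$, then there is a $J$ with $B_J=\w\cap B$ and $D_J(\w)=0$.
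\item If $\x\not\subset B$, then $D_J(\x)\geqslant r_J+d_J(\x\cap B)$.
\item If $0<t<1$, then $\sum_{\y\subset B}t^{d_J(\y)}\leqslant e^{4/(1-t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $D_J(\x)=\sum_{x\in\x}f_J(x)+\sum_{x\in\Lambda}f_J^-(x)$, and $f_J$ changes by at
most one between adjacent sites.

(ii) For $\w=\emptyset$ take $J=[0,0]$. Otherwise let $i$ be the number of sites of $B$ to the
left of $\w$, and $j=i+|\w\cap B|$. Then $f_J\leqslant0$ on $\w$ and $f_J\geqslant0$ elsewhere.

(iii) A particle at $z\in B^c$ contributes $f_J^+(z)=\dist(\pi(z),J)\geqslant r_J$.

(iv) The sum equals $\prod_{x\in B}(1+t^{|f_J(x)|})\leqslant\exp\sum_{x\in B}t^{|f_J(x)|}$. On
$B$, the function $|f_J|$ takes only the values $\frac12,\frac32,\dots$, each at most four times.
\end{proof}

Both theorems will follow from the next inequality.

\begin{proposition}\label{prop:count}
Let $0<\alpha<1$ and $t:=e^{-2\mu\alpha/(1-\alpha)}$. Every droplet state $\psi$ with at most
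$n$ down spins satisfies
\begin{equation}\label{eq:count}
  e^{S_\alpha(\psi,B)}\leqslant A_\alpha Z_n,\qquad Z_n:=\sum_{J\in\J_n}t^{r_J},
\end{equation}
where $\J_n:=\{J\mid |J|\leqslant n,\ V(B_J)<1\}$ and
$A_\alpha:=(2M^\alpha)^{1/(1-\alpha)}e^{4/(1-t)}$.
\end{proposition}

\begin{proof}
Each $\J_n$ contains the intervals $[g,g]$ with $g\in\Gamma$. In particular it is non-empty,
and $Z_n\geqslant1$. Set
\begin{equation*}
  F(\x):=\min_{J\in\J_{|\x|}}D_J(\x),\qquad
  G(\y):=\min_{J\in\J_n}\bigl[r_J+d_J(\y)\bigr].
\end{equation*}
Neighboring configurations have the same particle number, so by
Lemma~\ref{lem:weights}(i) their values of $F$ differ by at most one. For $\w\in\CV$, the
interval in (ii) belongs to $\J_{|\w|}$, whence $F(\w)=0$. Lemma~\ref{lem:agmon} therefore
applies to $F$.

In the formula
$\varrho_B(\y,\y')=\sum_{\z\subset B^c}\psi(\y\cup\z)\overline{\psi(\y'\cup\z)}$, the term
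$\z=\emptyset$ is a positive matrix of rank at most one. Let $\sigma\geqslant0$ be the sum of
the other terms. By interlacing, the $(q+1)$-th largest eigenvalue of $\varrho_B$ is at most the
$q$-th largest of $\sigma$. Together with $\|\varrho_B\|\leqslant1$ and Jensen's inequality,
this gives
\begin{equation}\label{eq:diag}
  \tr\bigl[(\varrho_B)^\alpha\bigr]\leqslant1+\tr\bigl[\sigma^\alpha\bigr]
  \leqslant1+\sum_{\y\subset B}\sigma(\y,\y)^\alpha .
\end{equation}
Only configurations $\x=\y\cup\z$ with $\z\neq\emptyset$ and $|\x|\leqslant n$ contribute to
$\sigma(\y,\y)$. For these, (iii) shows that $F(\x)\geqslant G(\y)$. Hence \eqref{eq:agmon}
and (iv) yield, respectively,
\begin{equation*}
  \sum_{\y\subset B}e^{2\mu G(\y)}\sigma(\y,\y)\leqslant M,\qquad
  \sum_{\y\subset B}t^{G(\y)}\leqslant\sum_{J\in\J_n}t^{r_J}\sum_{\y\subset B}t^{d_J(\y)}
  \leqslant e^{4/(1-t)}Z_n .
\end{equation*}
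Since $\sigma(\y,\y)^\alpha=\bigl(e^{2\mu G(\y)}\sigma(\y,\y)\bigr)^\alpha
\bigl(t^{G(\y)}\bigr)^{1-\alpha}$, H\"older's inequality bounds the last sum in \eqref{eq:diag}
by $M^\alpha(e^{4/(1-t)}Z_n)^{1-\alpha}$. This number is at least one, so twice it bounds
$\tr[(\varrho_B)^\alpha]$, which is \eqref{eq:count}.
\end{proof}

\subsection{The logarithmic bound}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By monotonicity we may assume $\alpha<1$. Among the intervals $J$ of length $m$, at most $m+1$
contain a given point of $\Gamma$, and at most two lie at any given positive distance from it.
Summing the geometric series for each point of $\Gamma$, we obtain
\begin{equation}\label{eq:length}
  \sum_{|J|=m}t^{r_J}\leqslant|\Gamma|\Bigl(m+1+\frac{2t}{1-t}\Bigr)
  \leqslant\frac{2\,|\partial B|\,(m+1)}{1-t}.
\end{equation}
Only lengths $0\leqslant m\leqslant s:=\min\{n,|B|\}$ occur in $Z_n$, so that
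$Z_n\leqslant2|\partial B|(1+s)^2/(1-t)$. Proposition~\ref{prop:count}, applied to $B$ and to
$B^c$, now gives \eqref{eq:det}.

If $B$ is an interval, then $\Gamma\subset\{0,\ell\}$ and
$r_{[i,j]}\geqslant\min\{i,\ell-j\}$. Thus \eqref{eq:length} improves to
\begin{equation}\label{eq:lengthint}
  \sum_{|J|=m}t^{r_J}\leqslant\frac{2}{1-t}.
\end{equation}
It follows that $Z_n\leqslant2(1+s)/(1-t)$, which proves \eqref{eq:sharp}.
\end{proof}

\subsection{Area law in a random field}

\begin{proof}[Proof of Theorem~\ref{thm:ran}]
Again let $\alpha<1$. By Proposition~\ref{prop:count}, the supremum in \eqref{eq:ran} is at
most $A_\alpha Z_{|\Lambda|}$ for every realization of the field. Markov's inequality and
independence give
$\mathbb{P}\bigl(V(B_J)<1\bigr)\leqslant\E\bigl[e^{1-V(B_J)}\bigr]=e\,\theta^{|J|}$. With
\eqref{eq:length} we conclude that
\begin{equation*}
  \E\bigl[Z_{|\Lambda|}\bigr]\leqslant\frac{2e\,|\partial B|}{1-t}\sum_{m=0}^\infty(m+1)\theta^m
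  =\frac{2e\,|\partial B|}{(1-t)(1-\theta)^2}.\qedhere
\end{equation*}
\end{proof}

\appendix
\section{Higher thresholds}

This appendix is not needed for the theorems above. It records that the same proof works for
any fixed number of clusters.

\begin{theorem}\label{thm:K}
Let $K\geqslant1$ be an integer, $I=[0,E_1]$ with $0\leqslant E_1<(K+1)(1-\Delta^{-1})$, and
$\alpha>0$. For an interval $B$, let $S^*$ be the supremum of $S_\alpha(\psi,B)$ over normalized
$\psi\in\hd$. Then
\begin{equation*}
  S^*\leqslant(2K-1)\ln(1+|B|)+C,\qquad \E[S^*]\leqslant(K-1)\ln(1+|B|)+C',
\end{equation*}
the first for all non-negative fields and the second for random fields as in
Theorem~\ref{thm:ran}. Here $C$ depends only on $K,\alpha,\Delta,E_1$, and $C'$ also on $\theta$.
\end{theorem}

The first bound appears in~\cite{AFS} with the prefactor $(2K-1)/(1-\alpha)$ for $\alpha<1$,
and asymptotically with $2K-1$ for $\alpha=1$. The second was conjectured there for the von
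Neumann entropy in the Ising limit, where it was known for $K\leqslant2$.

\begin{proof}
Let $\alpha<1$. Choose $\mu>0$ with $(K+1)\kappa>E_1$, and replace $\CV$ by the set where
$k\leqslant K$ and $V<K$. Outside this set $\kappa k+V\geqslant(K+1)\kappa$, so
Lemma~\ref{lem:agmon} holds with $M=(K+1)\kappa/((K+1)\kappa-E_1)$.

Replace $J$ by a tuple $\mathbf{J}=(J_1,\dots,J_K)$ with pairwise disjoint sets $B_{J_a}$, and put
$B_{\mathbf{J}}=\bigcup_aB_{J_a}$, $r_{\mathbf{J}}=\min_ar_{J_a}$ and
$f_{\mathbf{J}}=\min_af_{J_a}$. In Lemma~\ref{lem:weights}, parts (i) and (iii) are unchanged.
Part (ii) holds for $k(\w)\leqslant K$, with one interval for each cluster and $[0,0]$ for the
remaining entries. Part (iv) holds with $4K$ in place of $4$. We take the minima defining $F$
and $G$ over all tuples with $V(B_{\mathbf{J}})<K$. The proof of
Proposition~\ref{prop:count} then gives $e^{S^*}\leqslant AZ$, where $A$ is a constant and $Z$ is
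the sum of $t^{r_{\mathbf{J}}}$ over these tuples.

Finally, $t^{r_{\mathbf{J}}}\leqslant\sum_at^{r_{J_a}}$ and
$\mathbb{P}(V(B_{\mathbf{J}})<K)\leqslant e^K\prod_a\theta^{|J_a|}$. There are at most $\ell+1$
intervals of each length $0\leqslant m\leqslant\ell=|B|$, so \eqref{eq:lengthint} implies
\begin{equation*}
  Z\leqslant\frac{2K(\ell+1)^{2K-1}}{1-t},\qquad
  \E[Z]\leqslant\frac{2Ke^K(\ell+1)^{K-1}}{(1-t)(1-\theta)^K}.
\end{equation*}
Taking logarithms and using $\E[\ln Z]\leqslant\ln\E[Z]$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFS} H.~Abdul-Rahman, C.~Fischbacher and G.~Stolz. Entanglement bounds in the XXZ
quantum spin chain. \emph{Ann. Henri Poincar\'e} 21, 2020. arXiv:1907.11420.

\bibitem{Agmon} S.~Agmon. \emph{Lectures on Exponential Decay of Solutions of Second-Order
Elliptic Equations}. Princeton University Press, 1982.

\bibitem{BW17} V.~Beaud and S.~Warzel. Low-energy Fock-space localization for attractive
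hard-core particles in disorder. \emph{Ann. Henri Poincar\'e} 18:3143--3166, 2017.

\bibitem{BW18} V.~Beaud and S.~Warzel. Bounds on the entanglement entropy of droplet states in
the XXZ spin chain. \emph{J. Math. Phys.} 59:012109, 2018. arXiv:1709.10428.

\bibitem{ECP} J.~Eisert, M.~Cramer and M.~B. Plenio. Colloquium: Area laws for the entanglement
entropy. \emph{Rev. Mod. Phys.} 82:277--306, 2010.

\bibitem{EKS} A.~Elgart, A.~Klein and G.~Stolz. Many-body localization in the droplet spectrum of
the random XXZ quantum spin chain. \emph{J. Funct. Anal.} 275:211--258, 2018.

\bibitem{FF} C.~Fischbacher and L.~Fisher. Entanglement entropy bounds for droplet states of the
XXZ model on the strip. arXiv:2305.00649, 2023.

\bibitem{FO} C.~Fischbacher and O.~Ogunkoya. Entanglement entropy bounds in the higher spin XXZ
chain. arXiv:2011.11977, 2020.

\bibitem{GA} S.~J. Garratt and D.~A. Abanin. Quantum matter is weakly entangled at low energies.
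arXiv:2604.14143, 2026.

\bibitem{Hastings} M.~B. Hastings. An area law for one-dimensional quantum systems.
\emph{J. Stat. Mech.} P08024, 2007.

\bibitem{KP} M.~Keller and F.~Pogorzelski. Agmon estimates for Schr\"odinger operators on graphs.
arXiv:2104.04737, 2021.

\bibitem{NS} B.~Nachtergaele and S.~Starr. Droplet states in the XXZ Heisenberg chain.
\emph{Comm. Math. Phys.} 218:569--607, 2001.

\bibitem{Page} D.~N. Page. Average entropy of a subsystem. \emph{Phys. Rev. Lett.}
71:1291--1294, 1993.
\end{thebibliography}
\end{document}
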